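\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spec}{Spec}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\calG}{\mathcal G}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title[A short proof of generic nondegeneracy]
{A short proof that band edges of periodic Schr\"odinger operators are generically nondegenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

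\begin{abstract}
Tao and Yang showed that, for a generic bounded periodic potential $V$ on $\R^d$, both ends of each gap in the spectrum of $-\Delta+V$ are simple, occur at finitely many quasimomenta, and have definite Hessians. We give a short self-contained proof. One lemma, derived from Sard's theorem, replaces their perturbative construction and also yields the Klopp--Ralston theorem on generic simplicity.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Fix $d\geq2$ and a full rank lattice $\Gamma\subset\R^d$. Write $\Gamma^*$ for the set of $\gamma^*\in\R^d$ with $\gamma^*\cdot\Gamma\subset2\pi\mathbb Z$, and put
\[
  \T^d=\R^d/\Gamma,\qquad \T^d_*=\R^d/\Gamma^*,\qquad \calX=L^\infty(\T^d;\R).
\]
For $V\in\calX$, the operator $H_V=-\Delta+V$ on $L^2(\R^d)$ has the Bloch fibers
\[
  H_V(k)=(-i\nabla+k)^2+V:\ H^2(\T^d)\to L^2(\T^d),\qquad k\in\R^d.
\]
We list their eigenvalues with multiplicity as $E_1(V,k)\leq E_2(V,k)\leq\cdots$. Each $E_n$ is continuous in $(V,k)$ and $\Gamma^*$-periodic in $k$, and $\spec H_V$ is the union of the bands $E_n(V,\T^d_*)$; see \cite{Kuchment}. A \emph{gap} is a bounded component $(a,b)$ of $\R\setminus\spec H_V$, and $a,b$ are its \emph{edges}. A set is \emph{residual} if its complement is covered by countably many closed sets with empty interior.

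The purpose of this paper is to give a simpler proof of the following theorem of Tao and Yang \cite[Theorem~1.1]{TaoYang}, which settled the Spectral Edge Conjecture for Schr\"odinger operators.

\begin{theorem}
\label{thm:main}
For all $V$ in a residual set $\calG\subset\calX$, every gap $(a,b)$ of $H_V$ and each $\lambda\in\{a,b\}$ have these properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
  \item Exactly one band $E_n(V,\T^d_*)$ contains $\lambda$, and $\lambda$ is a simple eigenvalue of $H_V(k)$ whenever $E_n(V,k)=\lambda$.
  \item Only finitely many $k\in\T^d_*$ satisfy $E_n(V,k)=\lambda$.
  \item At each such $k$, the Hessian $d_k^2E_n(V,k)$ is negative definite if $\lambda=a$ and positive definite if $\lambda=b$.
\end{enumerate}
\end{theorem}

Beyond basic perturbation theory and Sobolev space facts, the proof uses only Sard's theorem and weak unique continuation. Both are stated where they are needed.

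\vspace{1.5mm}
\noindent\textbf{Proof idea and structure of the paper.}
We never construct a perturbation that removes a degeneracy. Instead we show that a generic potential can only have degeneracies which persist to first order. If $V$ is generic and $z\in\R^m$ solves a system of smooth equations $f_j(V,z)=0$, then the linearized system
\[
  \partial_qf_j+d_zf_j\cdot\dot z=0
\]
has a solution $\dot z$ for every trigonometric monomial $q$. This is Lemma~\ref{lem:sard}. It has no transversality hypothesis, so there is no rank condition to verify. We apply it to two systems.
\begin{enumerate}[leftmargin=3em]
  \item For the system saying that several eigenvalues coincide, it shows that all normalized eigenfunctions at an edge have the same modulus. Hence the edge is simple.
  \item For the system $d_kE=0$, $d_k^2E(\eta,\eta)=0$, it shows that at an extremum the eigenfunction $u$ and its derivative $v=(\eta\cdot\partial_k)u$ satisfy $\Re(\bar uv)=0$, and that $v$ vanishes wherever $u$ does. An energy identity then gives $\eta=0$ (Lemma~\ref{lem:phase}).
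\end{enumerate}
Section~\ref{sec:local} proves Lemma~\ref{lem:phase}, and Section~\ref{sec:sard} proves Lemma~\ref{lem:sard}. The two applications occupy Section~\ref{sec:generic}, and Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}.

\vspace{1.5mm}
\noindent\textbf{Related work.}
For the history of the conjecture, see \cite[Conjecture~5.25]{Kuchment} and \cite{TaoYang}. Part (i) is due to Klopp--Ralston \cite{KloppRalston}, and the splitting of multiple eigenvalues by a potential goes back to Albert \cite{Albert} and Uhlenbeck \cite{Uhlenbeck}. In dimension two, Colin de Verdi\`ere \cite{Colin} treated small potentials, Filonov--Kachkovskiy \cite{FilonovKachkovskiy} proved that band extrema are isolated, and Parnovski--Shterenberg \cite{ParnovskiShterenberg} obtained nondegeneracy by perturbations with a larger period.

The closest work is \cite{TaoYang}, and we owe it two ideas. One is the statement of Lemma~\ref{lem:phase}, which is essentially their Lemma~2.2, together with the weighted integral of the phase gradient and the unique continuation step that ends its proof. The other is to evaluate the second $k$-derivative of $|u|^2$ on the nodal set of $u$.

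The rest of the argument differs. In \cite{TaoYang}, part (i) is quoted from \cite{KloppRalston}. The band function is then reduced to the kernel of its Hessian, first and second order perturbations are built in separate cases, the cases are patched together over nearby potentials and minima, and the corank is lowered by induction. Lemma~\ref{lem:sard} replaces all of these steps. Our proof of Lemma~\ref{lem:phase} is also shorter. It uses one cutoff in place of a double limit, and it needs neither strong unique continuation nor the fact that nodal sets have measure zero.

Lemma~\ref{lem:sard} is a Baire category variant of a known principle. Versions of Thom's parametric transversality lemma for families that need not be transverse were given by Mather \cite{Mather} and Ichiki \cite{Ichiki}. Identity \eqref{eq:jacobi} is the classical ground state representation, used by Kirsch--Simon \cite{KirschSimon} at the bottom of the spectrum. The cutoff in Lemma~\ref{lem:phase} is the usual one from the theory of $H_0^1$; cf.~\cite[Theorem~9.17]{Brezis}.

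\vspace{1.5mm}
\noindent\textbf{AI disclosure.}
The proof and the text were produced by Claude, an AI model, working from \cite{TaoYang}.

\section{Perturbation theory and an energy identity}
\label{sec:local}

Unmarked integrals are over $\T^d$, and $\langle f,g\rangle=\int f\bar g$. We write $\partial_q$ for the derivative with respect to the potential in the direction $q\in\calX$.

For $n,r\geq1$, with the convention $E_0=-\infty$, consider the open set
\[
  \Omega_{n,r}=\{(V,k)\in\calX\times\R^d:\ E_{n-1}<E_n\ \text{ and }\ E_{n+r-1}<E_{n+r}\}.
\]
On it, let $\Pi(V,k)$ be the spectral projection of $H_V(k)$ for $E_n,\dots,E_{n+r-1}$. Locally, $\Pi$ is the integral of the resolvent over a fixed contour. Since $H_V(k)\in\mathcal L(H^2,L^2)$ is a polynomial in $(V,k)$, the map $\Pi:\Omega_{n,r}\to\mathcal L(L^2,H^2)$ is smooth. When $r=1$, normalizing $\Pi(V,k)g$ for a suitable fixed $g$ gives, locally, a smooth $H^2$-valued eigenfunction $u(V,k)$ with $\|u\|_{L^2}=1$. Thus $E_n$ is smooth on $\Omega_{n,1}$, and the Feynman--Hellmann formula reads
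\begin{equation}
\label{eq:FH}
  \partial_qE_n(V,k)=\int q\,|u(V,k)|^2.
\end{equation}

\begin{lemma}
\label{lem:regularity}
If $w\in H^2(\T^d)$ and $(H_V(k)-\lambda)w\in L^\infty$ for some $\lambda\in\R$, then $w\in C^1(\T^d)$.
\end{lemma}

\begin{proof}
If $w\in W^{1,p}$ with $2\leq p<\infty$, then $(1-\Delta)w\in L^p$, so $w\in W^{2,p}$ by elliptic regularity. Alternating this with the Sobolev embedding, we reach $w\in W^{2,p}\subset C^1$ with $p>d$ in finitely many steps.
\end{proof}

For the rest of this section, fix $(V,k_0)\in\Omega_{n,1}$ such that $k_0$ is a critical point of $E=E_n(V,\cdot)$. Set
\[
  D=-i\nabla+k_0,\qquad L=D^2+V-E(k_0).
\]
For $\xi\in\R^d$, let $u$, $u_\xi$, $u_{\xi\xi}$ be the values at $k_0$ of $u(V,k)$ and of its first two $k$-derivatives in the direction $\xi$. Differentiating the eigenvalue equation gives
\begin{equation}
\label{eq:derivatives}
\begin{gathered}
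  Lu=0,\qquad Lu_\xi=-2\xi\cdot Du,\\
  Lu_{\xi\xi}=-4\xi\cdot Du_\xi+\bigl(d^2E(k_0)(\xi,\xi)-2|\xi|^2\bigr)u.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:regularity}, applied to these equations in turn, all three functions are $C^1$. The corresponding derivatives of $|u(V,k)|^2$ are therefore the continuous functions
\begin{equation}
\label{eq:rho}
  \rho_\xi=2\Re(\bar uu_\xi),\qquad
  \rho_{\xi\xi}=2|u_\xi|^2+2\Re(\bar uu_{\xi\xi}).
\end{equation}

\begin{lemma}
\label{lem:phase}
Let $\eta\in\R^d$ satisfy $d^2E(k_0)(\eta,\eta)=0$, and put $v=u_\eta$. Suppose that $\Re(\bar uv)\equiv0$ and that $v$ vanishes at every zero of $u$. Then $\eta=0$.
\end{lemma}

\begin{proof}
Define a continuous functional on $H^1(\T^d)$ by
\[
  Q(w)=\int\bigl(|Dw|^2+(V-E(k_0))|w|^2\bigr)+4\Re\langle\eta\cdot Du,w\rangle+|\eta|^2.
\]
Take $\xi=\eta$ in \eqref{eq:derivatives}. Pairing the third equation with $u$, and then the second with $v$, gives
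\begin{equation}
\label{eq:pairings}
  2\langle\eta\cdot Du,v\rangle=-|\eta|^2,\qquad \langle Lv,v\rangle=|\eta|^2.
\end{equation}
Hence $Q(v)=0$. If $v\equiv0$, then \eqref{eq:pairings} already gives $\eta=0$, so assume $v\not\equiv0$.

Let $\alpha\in C^1(\T^d)$ be real. Testing $Lu=0$ against $\alpha^2u$ and taking real parts, we find
\begin{equation}
\label{eq:jacobi}
  \int\bigl(|D(\alpha u)|^2+(V-E(k_0))|\alpha u|^2\bigr)=\int|u|^2|\nabla\alpha|^2.
\end{equation}
Also $4\Re\langle\eta\cdot Du,i\alpha u\rangle=-2\int\alpha\,\eta\cdot\nabla|u|^2=2\int|u|^2\,\eta\cdot\nabla\alpha$. Since $\int|u|^2=1$, we obtain the energy identity
\begin{equation}
\label{eq:energy}
  Q(i\alpha u)=\int|u|^2\,|\eta+\nabla\alpha|^2.
\end{equation}

We approximate $v$ by functions of the form $i\alpha u$. Choose a smooth $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let
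\[
  v_\eps=\theta(|v|/\eps)\,v\in C^1(\T^d).
\]
Then $|v_\eps-v|\leq2\eps$ and $|\nabla v_\eps|\leq(1+2\sup|\theta'|)|\nabla v|$. Moreover $\nabla v_\eps\to\nabla v$ almost everywhere as $\eps\to0$, because $\nabla v=0$ almost everywhere on $\{v=0\}$. By dominated convergence, $v_\eps\to v$ in $H^1$.

The function $v_\eps$ vanishes on the open set $\{|v|<\eps\}$, which contains the zeros of $u$. So $\alpha_\eps=-iv_\eps/u$, extended by zero, belongs to $C^1(\T^d)$. It is real because $\Re(\bar uv)=0$. Now \eqref{eq:energy} gives
\begin{equation}
\label{eq:limit}
  \int|u|^2\,|\eta+\nabla\alpha_\eps|^2=Q(v_\eps)\longrightarrow Q(v)=0.
\end{equation}

Regard $u$ and $v$ as periodic functions on $\R^d$, and take a small ball $B$ on which $|v|$ has a positive lower bound. On $B$ we have $u\neq0$, and $\alpha_\eps=-iv/u$ for all small $\eps$. By \eqref{eq:limit}, $-iv/u=c-\eta\cdot x$ on $B$ for a constant $c$. In other words,
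\[
  w=v+i(\eta\cdot x-c)u\in H^2_{\mathrm{loc}}(\R^d)
\]
vanishes on $B$. Since $L\bigl(i(\eta\cdot x-c)u\bigr)=2\eta\cdot Du=-Lv$, we have $Lw=0$ on $\R^d$.

The unique continuation theorem \cite[Theorem~XIII.63]{ReedSimon} states that if $\phi\in H^2_{\mathrm{loc}}(\R^d)$ satisfies $|\Delta\phi|\leq C|\phi|$ almost everywhere and vanishes on a ball, then $\phi\equiv0$. Applied to $\phi=e^{ik_0\cdot x}w$, it gives $w\equiv0$. Hence $0=w(x+\gamma)-w(x)=i(\eta\cdot\gamma)u(x)$ for all $x\in\R^d$ and $\gamma\in\Gamma$, so $\eta=0$.
\end{proof}

\section{First order persistence}
\label{sec:sard}

We perturb the potential only in directions from the countable set
\[
  \calQ=\{\cos(\gamma^*\cdot x),\ \sin(\gamma^*\cdot x):\ \gamma^*\in\Gamma^*\}\subset\calX.
\]
A continuous function on $\T^d$ is determined by its integrals against the elements of $\calQ$. We use Sard's theorem \cite{Sard} in this form: the critical values of a smooth real function on a smooth submanifold of a Euclidean space have Lebesgue measure zero.

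\begin{lemma}
\label{lem:sard}
Let $(f_j)$ be a finite or countable family of smooth real functions on an open set $\Omega\subset\calX\times\R^m$. For all $V$ in a residual subset of $\calX$ the following is true. If $(V,z)\in\Omega$ is a common zero of the $f_j$ and $q\in\calQ$, then there is $\dot z\in\R^m$ such that
\begin{equation}
\label{eq:linearized}
  \partial_qf_j(V,z)+d_zf_j(V,z)\cdot\dot z=0\qquad\text{for all }j.
\end{equation}
\end{lemma}

\begin{proof}
As $\calQ$ is countable, it suffices to treat one $q$. Put $\ell_j=(\partial_qf_j,d_zf_j)\in\R^{1+m}$. For a finite set $I$ of indices, let $\Sigma_I$ consist of the points of $\Omega$ at which
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=3em]
  \item $f_j=0$ for $j\in I$, and the vectors $\ell_j$, $j\in I$, are linearly independent;
  \item the vectors $d_zf_j$, $j\in I$, are linearly dependent.
\end{enumerate}
Let $B_I$ be the projection of $\Sigma_I$ to $\calX$.

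Fix any $V\in\calX$. The pairs $(t,z)$ such that $(V+tq,z)$ lies in $\Omega$ and satisfies (a) form a smooth submanifold $M\subset\R^{1+m}$, whose normal space is spanned by the $\ell_j$, $j\in I$. At a point of $M$, condition (b) says that $(1,0)$ is a normal vector, that is, the point is critical for the function $t$ on $M$. By Sard's theorem, $V+tq\notin B_I$ for almost every $t$. Hence $B_I$ has empty interior.

The set $\Sigma_I$ is the intersection of an open set and a closed set in the metric space $\calX\times\R^m$. It is therefore a countable union of closed sets, and we may take each of them bounded in $z$. Such sets have closed projections to $\calX$. So $B_I$ is a countable union of closed sets with empty interior, and $\calX\setminus\bigcup_IB_I$ is residual.

Let $V$ belong to this residual set, and let $(V,z)$ be a common zero. Choose $I$ so that, at this point, $(\ell_j)_{j\in I}$ is a basis of the span of all the $\ell_j$. Then (a) holds, so (b) fails. The vectors $d_zf_j$, $j\in I$, are thus independent, and we can solve $\ell_j\cdot(1,\dot z)=0$ for $j\in I$. By the choice of $I$, the same $\dot z$ works for all $j$.
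\end{proof}

\section{Generic simplicity and nondegeneracy}
\label{sec:generic}

We first apply Lemma~\ref{lem:sard} to multiple eigenvalues.

\begin{proposition}
\label{prop:simple}
For all $V$ in a residual subset of $\calX$, an eigenvalue of $H_V(k_0)$, $k_0\in\R^d$, which is an edge of a gap of $H_V$ is simple.
\end{proposition}

\begin{proof}
Let $(g_j)$ be a dense sequence in $L^2(\T^d)$. For each $n,r\geq1$, apply Lemma~\ref{lem:sard} on $\Omega_{n,r}\times\R$, with $z=(k,\mu)$, to the functions
\[
  f_j(V,k,\mu)=\bigl\langle(H_V(k)-\mu)\,\Pi(V,k)g_j,\ \Pi(V,k)g_j\bigr\rangle.
\]
Take $V$ in the intersection of the resulting residual sets. Suppose that an edge $\lambda$ is an eigenvalue of $H_V(k_0)$ of multiplicity $r$, and let $n$ be the least index with $E_n(V,k_0)=\lambda$. Then $(V,k_0)\in\Omega_{n,r}$, and $(V,k_0,\lambda)$ is a common zero of the $f_j$.

For $k$ near $k_0$, the eigenvalues $E_n(V,k),\dots,E_{n+r-1}(V,k)$ are close to $\lambda$ and avoid the gap. So $f_j(V,k,\lambda)\geq0$ for all these $k$ if $\lambda$ is the upper edge, and $f_j(V,k,\lambda)\leq0$ if it is the lower edge. In either case $d_kf_j=0$ at $(V,k_0,\lambda)$. At this point $(H_V(k_0)-\lambda)\Pi=0$, so the terms of $\partial_qf_j$ in which $\Pi$ is differentiated vanish. Thus \eqref{eq:linearized} provides, for each $q\in\calQ$, a number $\dot\mu$ with
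\[
  \int q\,|\Pi g_j|^2=\dot\mu\int|\Pi g_j|^2\qquad\text{for all }j.
\]
By density, $\int q|u|^2=\dot\mu$ for every normalized $u\in\ker(H_V(k_0)-\lambda)$. These functions are continuous by Lemma~\ref{lem:regularity}, so they all have the same modulus. If $r\geq2$, then for each $x\in\T^d$ one of them vanishes at $x$. The common modulus would be identically zero, which is impossible. Hence $r=1$.
\end{proof}

The second application covers every simple local extremum, whether or not it borders a gap.

\begin{proposition}
\label{prop:nondegenerate}
For all $V$ in a residual subset of $\calX$, the following holds for every $n$. If $E_n(V,\cdot)$ has a local extremum at $k_0$ and the eigenvalue $E_n(V,k_0)$ is simple, then $d_k^2E_n(V,k_0)$ is nondegenerate.
\end{proposition}

\begin{proof}
For each $n$, apply Lemma~\ref{lem:sard} on $\Omega_{n,1}\times\R^d$, with $z=(k,\eta)$, to the $d+1$ functions
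\[
  \partial_{k_1}E_n(V,k),\ \dots,\ \partial_{k_d}E_n(V,k),\qquad d_k^2E_n(V,k)(\eta,\eta).
\]
Take $V$ in the intersection of the resulting residual sets, and let $k_0$ be as in the statement. We use the notation of Section~\ref{sec:local}, with all derivatives of $E$ evaluated at $k_0$. Let $\eta\in K=\ker d^2E$. We must show that $\eta=0$.

The point $(V,k_0,\eta)$ is a common zero of our functions. By \eqref{eq:linearized} and \eqref{eq:FH}, for each $q\in\calQ$ there is $\dot k\in\R^d$ with
\begin{align}
  \int q\rho_\xi+d^2E(\dot k,\xi)&=0\qquad\text{for all }\xi\in\R^d,\label{eq:first}\\
  \int q\rho_{\eta\eta}+d^3E(\dot k,\eta,\eta)&=0.\label{eq:second}
\end{align}
In \eqref{eq:second} we dropped the term $2d^2E(\dot\eta,\eta)$, which is zero since $\eta\in K$.

For $\xi\in K$ we have $E(k_0+s\xi)-E(k_0)=\frac16s^3d^3E(\xi,\xi,\xi)+O(s^4)$. As $k_0$ is a local extremum, the cubic term is zero. By polarization, $d^3E$ vanishes on $K\times K\times K$. So the linear form $d^3E(\cdot,\eta,\eta)$ vanishes on $K$, and it equals $d^2E(\cdot,\chi)$ for some $\chi\in\R^d$ that does not depend on $q$.

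Taking $\xi=\eta$ in \eqref{eq:first} gives $\int q\rho_\eta=0$. Taking $\xi=\chi$ and subtracting from \eqref{eq:second} gives $\int q(\rho_{\eta\eta}-\rho_\chi)=0$. Since $q\in\calQ$ is arbitrary,
\[
  \rho_\eta=0\qquad\text{and}\qquad\rho_{\eta\eta}=\rho_\chi\qquad\text{everywhere on }\T^d.
\]
By \eqref{eq:rho}, the first identity says that $\Re(\bar uu_\eta)=0$. At a zero of $u$, the second reads $2|u_\eta|^2=0$. Lemma~\ref{lem:phase} now gives $\eta=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $\calG$ be the intersection of the residual sets in Propositions~\ref{prop:simple} and~\ref{prop:nondegenerate}. Let $V\in\calG$, and let $(a,b)$ be a gap. Both edges lie in $\spec H_V$, so each lies in some band. Every band is an interval disjoint from $(a,b)$. Hence a band containing $a$ has maximum $a$, and a band containing $b$ has minimum $b$.

By Proposition~\ref{prop:simple}, an edge is a simple eigenvalue wherever it is attained. Suppose that two bands, with indices $n<n'$, contained $b$. At a point $k$ with $E_{n'}(V,k)=b$ we would have $b\leq E_n(V,k)\leq E_{n'}(V,k)=b$, contradicting simplicity. If both contained $a$, a point with $E_n(V,k)=a$ would give the same contradiction. This proves (i).

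The Hessian is negative semidefinite at a maximum and positive semidefinite at a minimum. It is nondegenerate by Proposition~\ref{prop:nondegenerate}, which proves (iii). By (iii), the compact set $\{k\in\T^d_*:E_n(V,k)=\lambda\}$ consists of isolated points, so it is finite. This proves (ii).\qed

\begin{remark}
The complement of $\calG$ is covered by countably many closed sets, each of which meets every line parallel to some $q\in\calQ$ in a null set. The theorem therefore also holds with $\calX$ replaced by any Fr\'echet space of potentials that contains $\calQ$ and embeds continuously in $\calX$, such as $C^m(\T^d;\R)$ for $0\leq m\leq\infty$.
\end{remark}

\end{document}
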